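\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Peak functions as $\cd$-words]
{Peak Quasisymmetric Functions as $\cd$-Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Hsiao and van Willigenburg proved that the coordinates of a peak
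quasisymmetric function in Stembridge's basis are, up to powers of $2$, the
coefficients of its $\cd$-index. We prove this by multiplying out a $\cd$-word
in two alphabets. One expansion is, term for term, the definition of
Stembridge's function, and the other gives the equations defining the
$\cd$-index. A short calculation with formal series then covers Eulerian posets
and the duality with flag-enumeration forms, without appeal to earlier results.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Fibonacci numbers occur as dimensions both in the enumeration of chains and
in the enumeration of permutations. The flag $f$-vectors of Eulerian posets of a
given rank span a space of Fibonacci dimension \cite{BB}, on which the
$\cd$-index \cite{BK} provides coordinates. The homogeneous components of
Stembridge's peak algebra $\Pi$ have the same dimensions, and come with a basis
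$\{\Theta_w\}$ indexed by peak sets \cite{Stem}. Bergeron, Mykytiuk, Sottile and
van Willigenburg \cite{BMSV} explained the coincidence by showing that $\Pi$ is
dual to the algebra $A_\E$ of forms on Eulerian posets introduced by Billera and
Liu \cite{BL}.

The main theorem of Billera, Hsiao and van Willigenburg
\cite[Theorem 2.1]{BHW} is that the two systems of coordinates agree up to
powers of $2$. Their proof uses the duality of \cite{BMSV}, together with the
theorem of \cite{BB} that an Eulerian flag vector is determined by its sparse
entries, to project $\Pi$ faithfully onto a coordinate subspace. There it
compares $\Theta_w$ with an auxiliary basis built from a formula of \cite{BER2}.
They also suggest an approach through the limit posets of \cite{BaH}.

Billera and Brenti \cite{BiBr} later took the theorem as a definition of the
$\cd$-index. The quickest route to it that we know of in the literature is to
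match Stembridge's expansion of $\Theta_w$ in fundamental quasisymmetric
functions \cite[Proposition 3.5]{Stem} with the expansion of a $\cd$-word in the
letters $\va,\vb$ \cite{SCD}; the resemblance is visible in \cite[\S3.3]{BHW}.
This route rests on Stembridge's expansion, which has a counting proof of its
own \cite[Proposition 2.2]{BHW}. It also needs \cite{BK} for posets and
\cite{BER2} for the coefficients as they are defined in \cite{BHW}.

We work directly from the definition of $\Theta_w$. With $\vc=\va+\vb$,
$\vd=\va\vb+\vb\va$ and $\ve=\va-\vb$, the proof consists of reading the two
identities
\[
2\vd=\ve(2\vb)+(2\vb)\ve+(2\vb)(2\vb)
\qquad\text{and}\qquad
\vd=\vc\vb+\vb\vc-2\vb\vb .
\]
It needs no projection, auxiliary basis, dimension count or Hopf algebra, and
Stembridge's expansion is a consequence. The ingredients are familiar. The first
identity is the standard substitution taking a $\cd$-index to a flag $f$-vector
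(see \cite{SCD}), and the dictionary between $\ab$-polynomials and
quasisymmetric functions can be found in \cite[\S3]{ER}. What we contribute is
the observation that they suffice.

The remainder of \S\ref{intro} fixes notation, and the theorem is proved in
\S\ref{cdpeak}.

In \S\ref{eulersect} we prove the known facts that connect the theorem with
posets and with $A_\E$, so that none has to be quoted: $\Pi$ is closed under
products, it is dual to $A_\E$, and every Eulerian poset has a $\cd$-index.

Finally, \S\ref{stemsect}, on which nothing else depends, uses the same
dictionary to shorten the diagonalization of Stembridge's map given in
\cite[Theorem 3.1]{BHW}.

\subsection{Quasisymmetric functions and peak functions}

The algebra $\QQ$ of quasisymmetric functions over $\Q$ has a basis consisting
of $1$ and the series
\[
M_\beta=\sum_{i_1<\dots<i_k}x_{i_1}^{\beta_1}\cdots x_{i_k}^{\beta_k},
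\]
one for each nonempty composition $\beta=(\beta_1,\dots,\beta_k)$. Write
$\QQ_{n+1}$ for the component of degree $n+1$ and $\QQ_+$ for the functions with
no constant term. A composition $\beta$ of $n+1$ is determined by the set
$S\subset[n]=\{1,\dots,n\}$ of its proper partial sums, and we also write $M_S$
for $M_\beta$. Two further bases of $\QQ_{n+1}$ are
\[
F_S=\sum_{T\supset S}M_T
\qquad\text{and}\qquad
K_S=\sum_{T\supset S}2^{|T|-|S|}M_T .
\]

A \emph{$\cd$-word} is a word in letters $\vc$ and $\vd$ of degrees $1$ and $2$.
The empty word is $\one$, and $|w|_\vc$ and $|w|_\vd$ count the letters of each
kind in $w$. A word $w$ of degree $n$ tiles $[n]$ from left to right, each $\vc$
covering one point and each $\vd$ covering two. We call the pairs $\{i-1,i\}$
covered by the $\vd$'s the \emph{dominoes} of $w$, and let $S_w$ be the set of
their right ends. The sets $S_w$ are exactly the peak sets, that is, the subsets
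of $[n]$ containing neither $1$ nor two consecutive integers. Stembridge's
function is
\begin{equation}\label{theta}
\Theta_w=\sum_{T\subset[n]\,:\ S_w\subset T\cup(T+1)}2^{|T|+1}M_T .
\end{equation}
The condition on $T$ says that \emph{$T$ meets every domino of $w$}.

Let $\Pi$ be the linear span of $1$ and the $\Theta_w$. It is closed under
products \cite[Theorem 3.1]{Stem}, so it is also the algebra generated by the
$\Theta_w$, which is the definition used in \cite{BHW}. We reprove this in
Corollary~\ref{dual}.

\subsection{The $\cd$-index of a quasisymmetric function}

Call $S\subset[n]$ \emph{right sparse} if it contains neither $n$ nor two
consecutive integers. For $F=\sum_S k_SK_S\in\QQ_{n+1}$, the coefficients
$[w]_F$ of the \emph{$\cd$-index} of $F$ are defined in
\cite[Proposition 2.3 and Remark 2.1]{BHW} by the equations
\begin{equation}\label{sparse}
k_S=\sum_w\,[w]_F\qquad(S\subset[n]\text{ right sparse}),
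\end{equation}
summed over the words $w$ of degree $n$ such that $|w|_\vd=|S|$ and $S_w$ meets
$\{i,i+1\}$ for each $i\in S$. The last condition puts each $i\in S$ in a domino
of $w$, and no domino contains two elements of $S$. So the sum is over those $w$
for which \emph{$S$ consists of one element from each domino of $w$}.

The system \eqref{sparse} has a unique solution. Indeed, each right sparse $S$
is the set of left ends of the dominoes of exactly one word $v$. The words in
the equation for $S$ are $v$ itself and words obtained from $v$ by moving some
dominoes one step to the left. Thus the system is unitriangular when the words
$w$ are ordered by the sum of the elements of $S_w$.

For inhomogeneous $F$, one computes $[w]_F$ from the component of degree
$\deg w+1$. The numbers $[[w]]_F=2^{-|w|_\vd}[w]_F$ form the
$\vc$-$2\vd$-\emph{index} of $F$; the name comes from \cite{BER}.

\subsection{Posets and $\ab$-polynomials}

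In the free algebra $\Q\langle\va,\vb\rangle$, put $\vc=\va+\vb$,
$\vd=\va\vb+\vb\va$ and $\ve=\va-\vb$, so that each $\cd$-word is a polynomial
in $\va$ and $\vb$. Any two of $\va,\vb,\vc,\ve$ generate this algebra freely.
For $S\subset[n]$, let $m_S(p,q)$ be the product of $n$ factors in which the
$i$th is $q$ if $i\in S$ and $p$ if not. The rule
\[
\psi(M_S)=m_S(\ve,\vb)
\]
defines a linear isomorphism $\psi:\QQ_+\to\Q\langle\va,\vb\rangle$. Expanding
$\va=\ve+\vb$ and $\vc=\ve+2\vb$ shows that
\begin{equation}\label{dict}
\psi(F_S)=m_S(\va,\vb)\qquad\text{and}\qquad\psi(K_S)=m_S(\vc,\vb).
\end{equation}

Let $P$ be a finite graded poset with least and greatest elements, with rank
function $r$, and of rank $n+1\ge1$. For $S\subset[n]$, let $f_S(P)$ count the
chains with rank set $S$, and put $F(P)=\sum_Sf_S(P)M_S$ as in \cite{Ehr}. The
polynomial $\psi(F(P))$ is the usual \emph{$\ab$-index} of $P$. If it can be
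written as $\sum_w[w]_P\,w$, this expression is the \emph{$\cd$-index} of $P$.
The poset is \emph{Eulerian} if every interval $[p,q]$ with $p<q$ has equally
many elements of even and of odd rank.

\section{Peak functions and the $\cd$-index}\label{cdpeak}

We multiply out a $\cd$-word first in the letters $\ve,\vb$ and then in the
letters $\vc,\vb$.

\begin{proposition}\label{word}
For every $\cd$-word $w$,
\[
\psi(\Theta_w)=2^{|w|_\vd+1}\,w .
\]
\end{proposition}

\begin{proof}
We have
\[
\vc=\ve+(2\vb),\qquad 2\vd=\ve(2\vb)+(2\vb)\ve+(2\vb)(2\vb).
\]
So in the expansion of $2^{|w|_\vd}w$ each position receives either $\ve$ or
$2\vb$, and the only restriction is that no domino receives $\ve\ve$. Hence
\[
2^{|w|_\vd}w=\sum_T m_T(\ve,2\vb)=\sum_T2^{|T|}\,\psi(M_T),
\]
summed over the sets $T$ that meet every domino of $w$. By \eqref{theta}, this
is $\frac12\psi(\Theta_w)$.
\end{proof}

\begin{proposition}\label{coeff}
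If $F\in\QQ_+$ and $\psi(F)=\sum_w\lambda_w\,w$, then $\lambda_w=[w]_F$ for
every $w$.
\end{proposition}

\begin{proof}
We may assume that $F=\sum_S k_SK_S\in\QQ_{n+1}$. By \eqref{dict}, $k_S$ is the
coefficient of $m_S(\vc,\vb)$ when $\sum_w\lambda_ww$ is written in the letters
$\vc,\vb$, which is done by substituting
\[
\vd=\vc\vb+\vb\vc-2\vb\vb .
\]
If $S$ is right sparse, then $m_S(\vc,\vb)$ has no factor $\vb\vb$, so the last
term cannot contribute. The coefficient of $m_S(\vc,\vb)$ in $w$ is therefore
$1$ if $S$ consists of one element from each domino of $w$, and $0$ otherwise.
Thus the $\lambda_w$ solve \eqref{sparse}.
\end{proof}

The theorem of \cite{BHW} follows at once. We make explicit the necessary
assumption that $F$ has no constant term.

\begin{theorem}\label{main}
The $\Theta_w$ are linearly independent, and for every $F\in\Pi\cap\QQ_+$,
\[
F=\frac12\sum_w[[w]]_F\,\Theta_w .
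\]
\end{theorem}

\begin{proof}
Take any expression $F=\sum_w\mu_w\Theta_w$. Then
$\psi(F)=\sum_w2^{|w|_\vd+1}\mu_w\,w$ by Proposition~\ref{word}, so
$[w]_F=2^{|w|_\vd+1}\mu_w$ by Proposition~\ref{coeff}.
\end{proof}

\begin{example}
For the face lattice $P$ of an $m$-gon,
$F(P)=M_\emptyset+m(M_1+M_2+2M_{12})$. By \eqref{theta},
$\Theta_\vd=4(M_1+M_2+2M_{12})$ and $\Theta_{\vc^2}=2M_\emptyset+\Theta_\vd$. So
$F(P)=\frac12\Theta_{\vc^2}+\frac{m-2}{4}\Theta_\vd$, in agreement with the
$\cd$-index $\vc^2+(m-2)\vd$.
\end{example}

\begin{remark}
Multiplying out $w$ in the letters $\va,\vb$ instead, we see from
Proposition~\ref{word} and \eqref{dict} that
$\Theta_w=2^{|w|_\vd+1}\sum_TF_T$, summed over the sets $T$ that contain exactly
one element of each domino. This is \cite[Proposition 3.5]{Stem}.
\end{remark}

\section{Eulerian posets and duality}\label{eulersect}

The conclusions of this section are due to \cite{BK,BMSV,Stem}. For other
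treatments, see \cite{ABS,BL,BC,SCD}.

\subsection{The Euler ideal}

Let $A=\Q\langle y_1,y_2,\dots\rangle$ with $\deg y_i=i$, and write
$y_\beta=y_{\beta_1}\cdots y_{\beta_k}$. The pairing
$\langle y_\alpha,M_\beta\rangle=\delta_{\alpha\beta}$, in which empty
compositions are allowed, makes $A$ the graded dual of $\QQ$. We apply it
coefficientwise to series with coefficients in $A$. Put
\[
Y(z)=1+\sum_{i\ge1}y_iz^i,\qquad
\chi(z)=Y(-z)Y(z)-1=\sum_{k\ge1}\chi_kz^k .
\]
As in \cite{BL}, let $I_\E$ be the two-sided ideal generated by the $\chi_k$,
and let $A_\E=A/I_\E$. The annihilator $I_\E^\perp\subset\QQ$ is the solution
space of the generalized Dehn--Sommerville equations.

If $P$ is Eulerian, then $F(P)\in I_\E^\perp$. Indeed,
$\langle y_\alpha\chi_ky_\beta,F(P)\rangle$ is a sum over the chains from the
least to the greatest element whose successive rank differences are
$(\alpha,k,\beta)$. A chain whose step of length $k$ is $p<q$ contributes
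$\sum_{p\le s\le q}(-1)^{r(s)-r(p)}=0$.

\subsection{The annihilator of the Euler ideal}

One more change of letters, from $\ve,\vb$ to $\ve,\vc$, identifies
$I_\E^\perp$.

\begin{proposition}\label{cayley}
A function $F\in\QQ_+$ lies in $I_\E^\perp$ if and only if $\psi(F)$ is a
polynomial in $\vc$ and $\vd$.
\end{proposition}

\begin{proof}
Define $\tau_i\in A$ by
\[
\tau(z)=\sum_{i\ge1}\tau_iz^i=(Y(z)+1)^{-1}(Y(z)-1),
\]
where the two factors commute. Since $\tau_i-\frac12y_i$ is a polynomial in
$y_1,\dots,y_{i-1}$, the products $\tau_\beta=\tau_{\beta_1}\cdots\tau_{\beta_k}$
span $A$. We have
\[
(Y(-z)+1)\,\bigl(\tau(-z)+\tau(z)\bigr)\,(Y(z)+1)=2\chi(z),
\]
and the outer factors on the left are invertible. So $I_\E$ is generated by
$\tau_2,\tau_4,\dots$, and is spanned by the $\tau_\beta$ for which $\beta$ has
an even part.

Now work with formal series in $\va,\vb$ having coefficients in $A$, the
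coefficients commuting with the letters. Put $Z=\sum_{i\ge1}y_i\ve^{i-1}$ and
$W=\sum_{i\ge1}\tau_i\ve^{i-1}$, so that $(2+Z\ve)W=Z$. Let
\[
\Psi=\sum_{\beta\ne\emptyset}y_\beta\,\psi(M_\beta)=Z+Z\vb Z+Z\vb Z\vb Z+\cdots .
\]
Substituting $2\vb=\vc-\ve$ in $\Psi=Z+Z\vb\Psi$ gives
$(2+Z\ve)\Psi=Z(2+\vc\Psi)$. Hence $\Psi=W(2+\vc\Psi)$, that is,
$\Psi=2(W+W\vc W+W\vc W\vc W+\cdots)$. Pairing with $F$ yields
\begin{equation}\label{ce}
\psi(F)=2\sum_{\beta\ne\emptyset}\langle\tau_\beta,F\rangle\;
\ve^{\beta_1-1}\,\vc\,\ve^{\beta_2-1}\,\vc\cdots\vc\,\ve^{\beta_k-1}.
\end{equation}
Each word in the free generators $\vc,\ve$ appears here exactly once. Because
$\ve^2=\vc^2-2\vd$, the polynomials in $\vc$ and $\vd$ are spanned by the words
for which all $\beta_i$ are odd. So $\psi(F)$ is such a polynomial exactly when
$\langle\tau_\beta,F\rangle=0$ for every $\beta$ with an even part.
\end{proof}

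\begin{proposition}\label{algebra}
The space $I_\E^\perp$ is a subalgebra of $\QQ$.
\end{proposition}

\begin{proof}
For $G\in\QQ$, setting all variables after the $m$th to zero gives
$G(x_1,\dots,x_m)=\langle Y(x_1)\cdots Y(x_m),G\rangle$. So for $0\le i\le m$,
\begin{multline*}
G(x_1,\dots,x_i,-z,z,x_{i+1},\dots,x_m)-G(x_1,\dots,x_m)\\
=\langle Y(x_1)\cdots Y(x_i)\,\chi(z)\,Y(x_{i+1})\cdots Y(x_m),\,G\rangle .
\end{multline*}
As $i$ and $m$ vary, the coefficients of the series paired with $G$ run through
the elements $y_\alpha\chi_ky_\beta$, which span $I_\E$. Thus $G\in I_\E^\perp$
if and only if inserting $-z,z$ anywhere among its arguments leaves $G$
unchanged. This property holds for $1$ and is preserved by products.
\end{proof}

\begin{corollary}\label{dual}
We have $\Pi=I_\E^\perp$. In particular, $\Pi$ is an algebra, its graded dual
space is $A_\E$, and the forms $F\mapsto\frac12[[w]]_F$ with $\deg w=n$ make up
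the basis of $(A_\E)_{n+1}$ dual to the $\Theta_w$.
\end{corollary}

\begin{proof}
Both spaces are graded and contain $1$. By Propositions~\ref{word}
and~\ref{cayley}, they have the same intersection with $\QQ_+$. The rest follows
from Proposition~\ref{algebra} and Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{poset}
Every Eulerian poset $P$ of positive rank has a $\cd$-index, and
\[
F(P)=\sum_w2^{-|w|_\vd-1}\,[w]_P\,\Theta_w .
\]
\end{corollary}

\begin{proof}
Since $F(P)\in I_\E^\perp$, Proposition~\ref{cayley} gives
$\psi(F(P))=\sum_w[w]_P\,w$. Apply $\psi^{-1}$ and Proposition~\ref{word}.
\end{proof}

\begin{remark}
The use of the letters $\vc,\ve$ goes back to Stanley \cite{SCD}. Up to scalars,
the words in \eqref{ce} correspond under $\psi$ to the functions $\eta_\beta$ of
\cite{Hs,ABS,GV}, and the $\tau_\beta$ form the dual basis, which is studied in
\cite{GV}. Proposition~\ref{cayley} is thus a form of
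\cite[Proposition 6.5]{ABS}. The insertion property in the proof of
Proposition~\ref{algebra} restates the form given to the Dehn--Sommerville
equations in \cite{ABS}, and is the analogue of the classical cancellation
property of Schur $Q$-functions.
\end{remark}

\section{Eigenvectors of the Stembridge map}\label{stemsect}

For $S\subset[n]$, let $w$ be the $\cd$-word of degree $n$ with
$S_w=\{i\in S: i\ne1,\ i-1\notin S\}$, and put $\vartheta(F_S)=\Theta_w$. With
$\vartheta(1)=1$, this defines a linear map $\vartheta:\QQ\to\Pi$. In this
section only, we quote the fact that $\vartheta$ is an algebra map
\cite[Theorem 3.1(c)]{Stem}.

Let $L:\QQ_+\to\QQ_+$ be the linear map that raises the last part of the index
of each $M_\beta$ by $1$, so that $\psi(LF)=\psi(F)\ve$. Since
$\ve^2=\vc^2-2\vd$, Proposition~\ref{word} shows that $L^2$ preserves
$\Pi\cap\QQ_+$. Define elements of $\Pi$ by
\[
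\Omega_\one=\Theta_\one=2M_{(1)},\qquad
\Omega_{\vc w}=\Theta_\one\,\Omega_w,\qquad
\Omega_{\vd w}=L^2\Omega_w .
\]
The following is \cite[Theorem 3.1]{BHW}. We keep the outline of the original
proof and shorten its steps.

\begin{theorem}
The $\Omega_w$ with $\deg w=n$ form a basis of $\Pi\cap\QQ_{n+1}$, and
$\vartheta(\Omega_w)=2^{|w|_\vc+1}\Omega_w$.
\end{theorem}

\begin{proof}
Let $\omega$ be the linear map of \cite{BER} that replaces each factor $\va\vb$
of an $\ab$-word by $2\vd$ and each remaining letter by $\vc$. By \eqref{dict}
and Proposition~\ref{word}, $\psi\vartheta=2\omega\psi$ on $\QQ_+$. For an
$\ab$-word $u$,
\[
\omega(u\va\va)=\omega(u)\vc^2,\qquad
\omega(u\va\vb)=\omega(u)\,2\vd,\qquad
\omega(u\vb\va)=\omega(u\vb\vb).
\]
Hence $\omega(u\ve^2)=\omega(u)\ve^2$, which says that $\vartheta$ commutes with
$L^2$. As $\vartheta$ is multiplicative and
$\vartheta(\Theta_\one)=2\Theta_\one$, the eigenvalues are as stated.

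By Theorem~\ref{main}, it remains to prove linear independence. This follows by
induction on $n$, since $L$ is injective, once we know that $M_{(1)}G$ is not in
the image of $L$ for any nonzero $G=\sum_\beta g_\beta M_\beta\in\QQ_+$. Among
the $\beta$ with $g_\beta\ne0$, choose one ending in the greatest number $j$ of
$1$'s. The coefficient of $M_{(\beta,1)}$ in $M_{(1)}G$ is the sum of $g_\gamma$
over all ways of obtaining $\gamma$ from $(\beta,1)$ by lowering one part by
$1$, zeros being discarded. Lowering one of the last $j+1$ parts gives $\beta$,
while lowering any other part leaves more than $j$ final $1$'s. So the
coefficient is $(j+1)g_\beta\ne0$. But no element of the image of $L$ involves a
composition ending in $1$.
\end{proof}

\end{document}
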